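\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}
\newtheorem{defn}{{\sc Definition}}

\newcommand{\qed}{\hspace*{\fill} Q.E.D.}
\newcommand{\qqed}{\hspace*{\fill} $\Box$}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent{\sc #1. \quad}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\title{A short proof of Matsushita's theorem on fibre space structures
       of irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Matsushita showed that a fibration of a projective irreducible symplectic
 $2n$-fold has abelian general fibre, and that its base is a
 ${\mathbb Q}$-factorial log-terminal Fano $n$-fold of Picard number one.
 We give a short proof. One computation shows both that the class group of
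 the base is ${\mathbb Z}$ and that pluricanonical forms on the base pull
 back to holomorphic tensors. Log-terminality then follows from the chain
 rule, and the Fano property from Bochner's principle. We use no canonical
 bundle formula, no case of the Iitaka conjecture and no torsion-freeness
 theorem.
\end{abstract}

\section{Introduction}
 This note concerns the following class of manifolds.
\begin{defn}
 An irreducible symplectic manifold is a simply connected compact
 K\"{a}hler manifold $X$ such that
 $H^{0}(X,\Omega^{2}_{X}) = {\mathbb C}\omega$ for a two-form $\omega$
 which is non-degenerate at each point.
\end{defn}
 They form one of the three types of factors in the Beauville--Bogomolov
 decomposition \cite{beauville}, and those of dimension two are the $K3$
 surfaces. We are interested in their maps to varieties of lower dimension.
\begin{defn}
 A proper surjective morphism $f : X \to B$ of normal varieties is a fibre
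 space structure if its general fibre is connected and
 $0 < \dim B < \dim X$.
\end{defn}
 On a $K3$ surface such a map is an elliptic fibration over
 ${\mathbb P}^{1}$. We reprove Matsushita's generalization of this fact.
\begin{thm}[Matsushita \cite{matsu,addendum}]\label{main}
 Let $X$ be a projective irreducible symplectic manifold of dimension $2n$,
 and $f : X \to B$ a fibre space structure with $B$ projective. Then:
\begin{enumerate}
 \item A general fibre $F$ is an abelian variety of dimension $n$. In
       particular $K_F$ is trivial, and $F$ is an abelian surface if
       $\dim X = 4$.
 \item $\dim B = n$, and $B$ is ${\mathbb Q}$-factorial and log-terminal.
 \item $\rho(B) = 1$, and $-K_B$ is ample.
\end{enumerate}
\end{thm}
 In \cite[Theorem 2]{matsu}, $F$ is shown to be abelian up to a finite
 unramified cover. The cover was removed in \cite{addendum}.

\head{Example}
 An elliptic $K3$ surface $S \to {\mathbb P}^{1}$ induces a map from the
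 Hilbert scheme $S^{[n]}$ to
 ${\rm Sym}^{n}{\mathbb P}^{1} = {\mathbb P}^{n}$. Its general fibre is a
 product of $n$ elliptic curves.

\head{Remark 1}
 The difficult part of Theorem \ref{main} concerns the base, which is not
 assumed to be smooth. In \cite{matsu}, log-terminality is quoted from
 Nakayama \cite{nakayama}. The ampleness of $-K_B$ is deduced from
 Kawamata's theorem on the Iitaka conjecture \cite{kawamata}, with a separate
 covering argument for the case where $K_B$ is torsion. Huybrechts and Mauri
 \cite[\S 1]{HM} obtain log-terminality from the canonical bundle formula,
 and ${\mathbb Q}$-factoriality from the equidimensionality of $f$, which
 rests on Koll\'{a}r's torsion-freeness theorem. The extensions to singular
 $X$ in \cite{schwald} and \cite[\S 2.3]{KL} follow Matsushita's arguments.
 A recent preprint of OpenAI \cite{openai} proves the much stronger statement
 $B \cong {\mathbb P}^{n}$. That proof is long, and its last step has the
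 ampleness of $-K_B$ among its inputs; see \cite{kim}.

 The proof below uses none of these results. Apart from textbook material, it
 needs only the Beauville--Fujiki form and the Ricci-flat metric of $X$.
 Neither involves a fibration, and both already underlie \cite{matsu}.
 The simplification comes from considering the group of all line bundles on
 $X$ which are pull-backs over the smooth locus of $B$. This group is cyclic
 and surjects onto the infinite group $\Cl(B)$, so the surjection is an
 isomorphism. This gives ${\mathbb Q}$-factoriality, $\rho(B)=1$ and a
 pull-back map for pluricanonical forms at the same time. Pulling back a
 local form proves log-terminality, and pulling back a global form proves
 that $-K_B$ is ample.

\head{Remark 2}
 Several ingredients are borrowed. Steps 1 and 2 are Matsushita's arguments
 \cite{matsu,addendum}. The restriction over a general curve in Step 3 comes
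 from Step 4 of \cite{matsu}. He also showed, by a separate computation, that
 no divisor of $X$ is mapped into codimension two
 \cite[Corollary 1.4]{matsu2}. The calculation in our Step 4 is modelled on
 the usual one for finite morphisms \cite[Proposition 5.20]{KM}, and Zhuang
 \cite[Lemma 2.3]{zhuang} has a related criterion for pure morphisms under the
 same codimension condition. The Ricci-flat metric has been used for the Fano
 property before: see \cite[Proposition 24.8]{GHJ} for smooth $B$, and
 \cite[\S 2.3]{KL}, which follows \cite[Lemma 2.2]{matsu3}. Bochner's
 principle is applied to bases of fibrations in \cite[\S 5]{AC}.

\section{Proof of the Theorem}
 We begin by stating the two classical results on which we rely. In both,
 $X$ is a projective irreducible symplectic manifold of dimension $2n$.
\begin{thm}[{\cite[Th\'{e}or\`{e}me 5]{beauville},
             \cite[Theorem 4.7]{fujiki}}]\label{form}
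 There are a constant $c>0$ and a symmetric bilinear form $q$ on
 $H^{2}(X,{\mathbb R})$, integral on $H^{2}(X,{\mathbb Z})$, with the
 following properties, where $q(\alpha) := q(\alpha,\alpha)$.
\begin{enumerate}
 \item $\alpha^{2n} = c\, q(\alpha)^{n}$ for all
       $\alpha \in H^{2}(X,{\mathbb R})$.
 \item $\omega + \bar{\omega}$ is orthogonal to $H^{1,1}(X,{\mathbb R})$.
 \item $q$ is negative definite on the orthogonal complement of any ample
       class in $H^{1,1}(X,{\mathbb R})$.
\end{enumerate}
\end{thm}
\begin{thm}[{\cite{yau}, \cite[\S\S 2--4]{beauville}}]\label{metric}
 $X$ carries a Ricci-flat K\"{a}hler metric. For this metric, every
 holomorphic tensor field on $X$ is parallel (Bochner's principle), and the
 holonomy group at a point $p$ is $Sp(n)$, acting on
 $T_{p}X \cong {\mathbb C}^{2n}$ by its standard irreducible representation.
\end{thm}
 The proof of Theorem \ref{main} is divided as follows.
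\begin{enumerate}
 \item $\dim B = n$;
 \item $F$ is an abelian variety;
 \item $B$ is ${\mathbb Q}$-factorial and $\rho(B) = 1$;
 \item $B$ is log-terminal;
 \item $-K_B$ is ample.
\end{enumerate}
 Fix an ample divisor $A$ on $X$ and a very ample divisor $H$ on $B$, and put
 $L := f^{*}H$. Since $X$ is simply connected, $c_1$ embeds $\Pic(X)$ in
 $H^{2}(X,{\mathbb R})$, and we identify a line bundle with its class. Since
 $B$ is normal and $F$ is connected, Stein factorization gives
 $f_{*}{\cal O}_{X} = {\cal O}_{B}$.

\head{Step 1} $\dim B = n$.

\vspace{2mm}
\noindent
 As $\dim B < 2n$, we have $L^{2n} = 0$. Theorem \ref{form} (1) therefore
 gives $q(L) = 0$ and
$$
 (\alpha + tL)^{2n} = c \bigl( q(\alpha) + 2t\, q(\alpha,L) \bigr)^{n}
 \qquad (\alpha \in H^{2}(X,{\mathbb R})).
$$
 Take $\alpha = A$. The left side has degree exactly $\dim B > 0$ in $t$,
 because $L^{\dim B}$ is a positive multiple of the class of $F$ and the
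 higher powers of $L$ vanish. Hence $q(A,L) \ne 0$ and $\dim B = n$.

 For arbitrary $\alpha$, the coefficients of $t^{n}$ and $t^{n-1}$ give
\begin{align}
 \alpha^{n} L^{n} &= c'\, q(\alpha,L)^{n}, \label{top} \\
 \alpha^{n+1} L^{n-1} &= c''\, q(\alpha)\, q(\alpha,L)^{n-1}, \label{next}
\end{align}
 with positive constants $c'$ and $c''$.

\head{Step 2} $F$ is an abelian variety.

\vspace{2mm}
\noindent
 We first show that $\omega|_{F} = 0$. This is clear for $n = 1$, so let
 $n \ge 2$. By (\ref{top}) and Theorem \ref{form} (2), the number
 $\int_{F} (A + s(\omega + \bar{\omega}))^{n}$ does not depend on $s$.
 The vanishing of the coefficient of $s^{2}$ means that
$$
 \int_{F} \omega \wedge \bar{\omega} \wedge \kappa^{n-2} = 0,
$$
 where $\kappa$ is a K\"{a}hler form in the class $A$. The integrand is a
 positive multiple of $\| \omega|_{F} \|^{2} \kappa^{n}$, so
 $\omega|_{F} = 0$.

 As $\dim F = n$, the form $\omega$ now identifies $T_F$ with the conormal
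 bundle of the fibre $F$, which is trivial. Global holomorphic one-forms on
 $F$ are closed, so the vector fields of a global frame of $T_F$ commute.
 Their flows define a transitive action of ${\mathbb C}^{n}$ on $F$. Thus the
 projective manifold $F$ is a complex torus.

\head{Step 3} $B$ is ${\mathbb Q}$-factorial and $\rho(B) = 1$.

\vspace{2mm}
\noindent
 Let $B^{\circ}$ be the smooth locus of $B$ and
 $X^{\circ} := f^{-1}(B^{\circ})$. Since $B \setminus B^{\circ}$ has
 codimension at least two, the Weil divisor class group $\Cl(B)$ equals
 $\Pic(B^{\circ})$.
\begin{lem}\label{key}
 $\Cl(B) \cong {\mathbb Z}$, and $X \setminus X^{\circ}$ has codimension at
 least two in $X$.
\end{lem}
{\sc Proof of lemma. \quad}
 Consider the group
$$
 G := \{ M \in \Pic(X) \mid M|_{X^{\circ}} \cong f^{*}N
          \mbox{ for some } N \in \Pic(B^{\circ}) \}.
$$
 We claim that $q(M) = 0$ for all $M \in G$. The intersection of $n-1$ general
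 members of $|H|$ is a smooth curve $C$ contained in $B^{\circ}$ (if $n=1$,
 then $C = B$), and $Y := f^{-1}(C)$ has class $L^{n-1}$. The class $M|_{Y}$
 comes from the curve $C$, so its square is zero. Hence, for
 $\alpha = A + sM$, the left side $\int_{Y} \alpha^{n+1}$ of (\ref{next}) has
 degree at most one in $s$. On the right side, $q(\alpha,L)^{n-1}$ is a
 non-zero polynomial in $s$, since $q(A,L) \ne 0$. So $q(A+sM)$ has degree at
 most one, which is the claim.

 By the claim and Theorem \ref{form} (3), the homomorphism
 $q(A,\cdot) : G \to {\mathbb Z}$ is injective. Thus $G$ is cyclic.

 By the projection formula, $N = f_{*}(M|_{X^{\circ}})$ is determined by $M$.
 So $M \mapsto N$ is a homomorphism $\varphi : G \to \Cl(B)$. It is
 surjective, because every line bundle on $X^{\circ}$ extends to the smooth
 variety $X$. Its target is infinite, because $H$ has infinite order.
 A surjection from a cyclic group onto an infinite group is an isomorphism.
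 Hence $\varphi$ is injective and $\Cl(B) \cong {\mathbb Z}$.

 Finally, a prime divisor $D \subset X \setminus X^{\circ}$ would give a
 non-trivial element ${\cal O}_{X}(D)$ of $\ker \varphi$. So there is no such
 divisor.
\qqed

\vspace{2mm}
\noindent
 By the lemma, every Weil divisor on $B$ has a positive multiple which is
 linearly equivalent to an integral multiple of $H$. Therefore $B$ is
 ${\mathbb Q}$-factorial and $\rho(B) = 1$.

\head{Step 4} $B$ is log-terminal.

\begin{lem}\label{pull}
 Let $m > 0$ and let $\sigma$ be a section of ${\cal O}_{B}(mK_B)$ over an
 open set $U$. Then $f^{*}\sigma$ is a holomorphic section of
 $(\Omega^{n}_{X})^{\otimes m}$ on all of $f^{-1}(U)$.
\end{lem}
{\sc Proof of lemma. \quad}
 On $U \cap B^{\circ}$, $\sigma$ is a section of
 $(\Omega^{n}_{B^{\circ}})^{\otimes m}$, so the pull-back of forms defines
 $f^{*}\sigma$ on $f^{-1}(U) \cap X^{\circ}$. It extends to $f^{-1}(U)$ by
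 Lemma \ref{key} and Hartogs' theorem.
\qqed

\vspace{2mm}
\noindent
 Choose $m>0$ such that $mK_B$ is Cartier. Let $\pi : B' \to B$ be a
 resolution, $E \subset B'$ a prime divisor, and $a$ the coefficient of $E$ in
 $K_{B'} - \pi^{*}K_B$. We have to show that $a > -1$.

 Take a birational morphism $\nu : X' \to X$ from a projective manifold $X'$
 such that $f \circ \nu = \pi \circ g$ for a morphism $g : X' \to B'$. As $g$
 is surjective, some component $D$ of $g^{*}E$ maps onto $E$. Let $e \ge 1$ be
 its multiplicity. At a general point $p \in D$, the map $D \to E$ is a
 submersion and $g^{*}E = eD$ locally. Hence there are analytic coordinates
 $z_1,\ldots,z_{2n}$ at $p$ and $y_1,\ldots,y_n$ at $g(p)$, with
 $E = \{ y_1 = 0 \}$, in which $g$ is given by
$$
 y_1 = z_1^{e}, \quad y_2 = z_2, \quad \ldots, \quad y_n = z_n .
$$
 Let $\sigma$ generate ${\cal O}_{B}(mK_B)$ near $\pi(g(p))$. By the
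 definition of $a$,
$$
 \pi^{*}\sigma = (\mbox{unit}) \cdot y_1^{ma}\,
   (dy_1 \wedge \cdots \wedge dy_n)^{\otimes m},
$$
 and so, by the chain rule,
$$
 \nu^{*}f^{*}\sigma = g^{*}\pi^{*}\sigma =
 (\mbox{unit}) \cdot z_1^{m(ea+e-1)}\,
   (dz_1 \wedge \cdots \wedge dz_n)^{\otimes m}.
$$
 The left side is holomorphic at $p$ by Lemma \ref{pull}. Hence
 $a \ge -1 + 1/e > -1$.

\head{Step 5} $-K_B$ is ample.

\vspace{2mm}
\noindent
 By Step 3, $mK_B \sim kH$ for some integers $m > 0$ and $k$. Suppose that
 $k \ge 0$. Then ${\cal O}_{B}(mK_B)$ has a non-zero global section $\sigma$,
 and $\tau := f^{*}\sigma$ is a holomorphic tensor field on $X$ by
 Lemma \ref{pull}. At a general point $p \in X$ we have
$$
 \tau_{p} = \eta^{\otimes m}, \qquad
 \eta = \lambda\, f^{*}(dy_1 \wedge \cdots \wedge dy_n)_{p} \ne 0,
$$
 where $\lambda \in {\mathbb C}$ and $y_1,\ldots,y_n$ are coordinates at
 $f(p)$. By Theorem \ref{metric}, $\tau$ is parallel, so the holonomy group at
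 $p$ fixes $\tau_{p}$. It therefore preserves the line ${\mathbb C}\eta$, and
 with it the subspace
$$
 \{ v \in T_{p}X \mid \iota_{v}\eta = 0 \} = \ker df_{p}.
$$
 This subspace has dimension $n$, which contradicts the irreducibility of the
 holonomy representation. Hence $k < 0$, that is, $-K_B$ is ample. This proves
 Theorem \ref{main}.
\qed

\end{document}
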